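\documentclass{ifacconf}

\usepackage{amsmath,amssymb}
\usepackage{natbib}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\Ee}{\mathsf{E}}

\begin{document}
\begin{frontmatter}

\title{Exact decay laws for the current in Coulomb-blockaded quantum dot arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time behavior of the Scher-Montroll model with Coulomb blockade is derived rigorously for a channel of $N$ quantum dots whose waiting times have tail exponent $0<\nu<1$. Independence of the current pulses is not assumed. If a blocked electron stays in its trap, the current decays as $t^{\nu-1}/N$. If it is retrapped after every blocked attempt, the current decays as $t^{\nu-1}/(\ln t)^{N-1}$. In both cases we find the exact amplitude, the tail of the intervals between pulses and the limit law of the transmitted charge. For retrapping in channels of length $N\sim x\ln t$, the charge grows with an explicit exponent that depends continuously on $x$ and vanishes at a critical length.
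\end{abstract}

\end{frontmatter}

\section{Introduction}

A voltage step applied to an array of colloidal quantum dots (QDs) often produces a current that falls off as $t^{-\alpha}$ with $0<\alpha<1$~[\cite{Mor:02}]. \cite{Nov:05} described this by parallel channels emitting pulses at independent intervals with tail $t^{-\nu}$, where $\nu=1-\alpha$. Power-law off-times have since been measured in individual channels~[\cite{Yin:25}].

\cite{Sib:10} gave the channels a microscopic form. Each is a row of QDs along which electrons perform the one-sided walk of \cite{Sch:75}, with at most one electron per dot. He argued that the pulse intervals inherit the tail of the trapping times, deduced $i(t)\propto t^{\nu-1}$, and supported this by simulation. The derivation treats the intervals as independent, leaves their scale undetermined, and differentiates an asymptotic formula for the charge.

Related systems have been studied in other fields. If a blocked particle keeps its waiting time, the row is a tandem queue with a max-plus linear recursion. \cite{Kim:10} studied the tails of response times in such queues, and \cite{Ham:07} found the scaling limit of heavy-tailed last-passage percolation. If a blocked particle draws a new waiting time, this linear structure is lost. For that rule on a ring, with finite mean waiting times, \cite{Con:14} found by simulation and mean-field arguments that the aging of blocked particles creates long-lived jams; see also \cite{Kho:14}. For infinite means, \cite{San:14} found ultraslow tracer motion in a single file. \cite{Lom:13} solved a chain of aging clocks that are all started at once. That chain serves below as a comparison process, and its Mellin transform and logarithmically corrected tail appear in their supplementary material. None of these works gives the transient current through an open channel with infinite mean waiting times.

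Several questions thus remain. Does the power law survive the dependence between pulses? What is its amplitude? Does it depend on what a blocked electron does, and is the exponent the same in long channels?

We answer them for three blocking rules. Rules I and II keep the waiting time, and rule I is the one simulated by \cite{Sib:10}. Rule III redraws it. For $Z$ channels of $N$ dots and every $0<\nu<1$, we prove that
\begin{equation}\label{main}
i(t)\sim\frac{eZc^\nu}{\Gamma(\nu)}\,\frac{t^{\nu-1}}{D_N(t)},\qquad t\to\infty .
\end{equation}
Here $c$ is the scale constant of a \emph{single dot}, defined in (\ref{tail}), and with $\kappa=\pi^{-1}\sin\pi\nu$,
\[
D_N(t)=\begin{cases}N&\text{for rules I, II},\\[1mm]
\dfrac{(\kappa\ln t)^{N-1}}{(N-1)!}&\text{for rule III}.\end{cases}
\]
On the way we obtain the tail (\ref{pulses}) of the pulse intervals and the limit law (\ref{ML}) of the charge. Finally, we prove that under rule III the exponent itself changes in long channels, according to (\ref{long}).

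\section{Blocking rules in the modified Scher-Montroll model}

A channel consists of dots $1,\dots,N$ and is empty before $t=0$. From then on the source fills dot 1 whenever it is vacant. Electrons hop only towards the drain, which always accepts them. Waiting times are independent copies of a variable $\tau>0$ with tail $\Psi(t)=\Pp(\tau>t)$ and a density $\psi$ continuous on $[0,\infty)$, such that
\begin{equation}\label{tail}
\Psi(t)\sim\frac{(ct)^{-\nu}}{\Gamma(1-\nu)},\qquad \psi(t)\asymp(1+t)^{-1-\nu}.
\end{equation}
The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants. The conditions on $\psi$ are used only in Sec.~5. In Secs.~3--5, $N$ is fixed.

Suppose that the next dot stays occupied for a time $b\ge0$ after an electron arrives. Its sojourn time $f(b)$ is given by one of the following rules.
\begin{itemize}
\item[I.] The waiting time runs only when the next dot is empty: $f(b)=b+\tau$.
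\item[II.] It runs from arrival, and after its expiry the electron leaves as soon as it can: $f(b)=\max(b,\tau)$.
\item[III.] It runs from arrival and is redrawn after each blocked attempt: $f(b)$ is the first of the renewal epochs $\tau,\ \tau+\tau',\ \tau+\tau'+\tau'',\dots$ that exceeds $b$.
\end{itemize}
In each case $f$ is a random nondecreasing function with $f(b)\ge b$ and $f(0)=\tau$.

In the Monte Carlo scheme of \cite{Sib:10}, an arriving electron receives a jump rate $\mu\in(0,\mu_{\max})$ with density $\nu\mu^{\nu-1}/\mu_{\max}^\nu$ and keeps it while blocked. Since the exponential law has no memory, this is rule I in continuous time. Conditions (\ref{tail}) hold with $c^\nu=\kappa\mu_{\max}^\nu/\nu$.

Let $f_{jk}$ be independent copies of $f$, and put $\tau_{jk}=f_{jk}(0)$. Electron $j$ leaves dot $k$ at the time $T(j,k)=T(j,k-1)+S(j,k)$, where
\[
S(j,k)=f_{jk}\big([T(j-1,k+1)-T(j,k-1)]_+\big).
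\]
The boundary values are $T(j,0)=T(j-1,1)$ and $T(0,k)=T(j,N+1)=0$. The blockade is expressed by
\begin{equation}\label{order}
T(j-1,k+1)\le T(j,k),\qquad 0\le k<N .
\end{equation}
Write $S_j=S(j,1)$ and $T_j=T(j,1)=S_1+\dots+S_j$. Let $n(t)$ count the pulses, that is, the $j\ge1$ with $T(j,N)\le t$. Let $J(t)$ count the $j\ge1$ with $T_j\le t$. By (\ref{order}),
\begin{equation}\label{Jn}
J(t)-N<n(t)\le J(t).
\end{equation}
The current is $i(t)=eZ\,d\Ee n(t)/dt$.

We now enclose $S_j$ between two simpler variables by following a hole from the drain to the source. Between electrons $j-1$ and $j$, dot $k$ is vacant for the time $\Delta(j,k)=T(j,k-1)-T(j-1,k)\ge0$. For $j\ge2$ and $k<N$,
\begin{equation}\label{hole}
S(j,k)=f_{jk}\big([S(j-1,k+1)-\Delta(j,k)]_+\big).
\end{equation}
This recursion runs along the \emph{diagonal} with index $j+k-1$.

Drop the vacancy times and define
\[
W(j,k)=f_{jk}\big(W(j-1,k+1)\big),\qquad W(j,N+1)=0,
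\]
using additional independent functions for $j\le0$. Monotonicity gives $S(j,k)\le W(j,k)$. The variable $W(j,k)$ has the law of $X_{N-k+1}$, where
\[
X_m=f_m\circ\dots\circ f_1(0)
\]
with independent $f_i$. The variables $W_j=W(j,1)$ belong to different diagonals, so they are \emph{independent} copies of $X_N$.

For a lower bound, let $X_m^{(v)}$ and $W_j^{(v)}$ be the same compositions with each $f(b)$ replaced by $f([b-v]_+)$. Take $j\ge N$ and $0\le l\le N-2$. By (\ref{order}), $T(j-l,l)\le T_{j-1}$, while $T(j-l-1,l+1)\ge T_{j-N}$. Hence every vacancy time used on diagonal $j$ is at most
\[
T_{j-1}-T_{j-N}\le V_j:=W_{j-1}+\dots+W_{j-N+1}.
\]
Thus
\begin{equation}\label{sand}
W_j^{(V_j)}\le S_j\le W_j,\qquad j\ge N .
\end{equation}
Here $V_j$ is independent of the functions on diagonal $j$, and its law does not depend on $j$.

\section{Intervals between current pulses}

Put $q(t)=\Pp(X_N>t)$ and $\theta_j=T(j,N)-T(j-1,N)$. We show that, uniformly in $j>N$,
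\begin{equation}\label{pulses}
\Pp(\theta_j>t)\sim\Pp(S_j>t)\sim q(t)\sim D_N(t)\Psi(t).
\end{equation}
The main step is to prove that for each fixed $v\ge0$,
\begin{equation}\label{Xv}
\Pp(X_N^{(v)}>t)\sim D_N(t)\Psi(t).
\end{equation}

Under rules I and II, $\max_i\tau_i-Nv\le X_N^{(v)}\le\sum_i\tau_i$. By regular variation both bounds have tails equivalent to $N\Psi(t)$.

For rule III, let $U$ be the renewal measure of $\tau$, including the atom at zero. Then $U(b)=U[0,b]\sim(cb)^\nu/\Gamma(1+\nu)$ [\cite{BGT:87}, Sec.~8.6]. Decomposing according to the last epoch not exceeding $b$, we get $\Pp(f(b)>t)=\int_{[0,b]}\Psi(t-s)U(ds)$ for $b\le t$. Therefore
\begin{equation}\label{over}
U(b)\Psi(t)\le\Pp(f(b)>t)\le U(b)\Psi(t-b).
\end{equation}
Treating $t\ge2b$ and $t<2b$ separately, we also obtain, for all $b,t\ge0$,
\begin{equation}\label{two}
\Pp(f(b)>t)\asymp\min\Big\{1,\Big(\frac{1+b}{1+t}\Big)^{\nu}\Big\}.
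\end{equation}

Let $Y\ge0$ be independent of $f$, with $\Pp(Y>t)\sim at^{-\nu}(\ln t)^{m-1}$ and $m\ge1$. For fixed $0<\varepsilon<1$, integration by parts gives
\[
\Ee[U(Y);\,Y\le\varepsilon t]\sim\frac{c^\nu a}{\Gamma(\nu)}\,\frac{(\ln t)^m}{m}.
\]
Apply (\ref{over}) on $\{Y\le\varepsilon t\}$. The remaining probability $\Pp(Y>\varepsilon t)$ is smaller by a logarithm. Letting $t\to\infty$ and then $\varepsilon\to0$, and using $\Gamma(\nu)\Gamma(1-\nu)=1/\kappa$, we find
\[
\Pp(f(Y)>t)\sim\frac{\kappa a}{m}\,t^{-\nu}(\ln t)^m .
\]
Replacing $Y$ by $[Y-v]_+$ does not change its tail asymptotics. So (\ref{Xv}) follows by induction on $N$.

By (\ref{sand}),
\[
\Pp(V_j\le v)\,\Pp(X_N^{(v)}>t)\le\Pp(S_j>t)\le q(t).
\]
Since $v$ is arbitrary, this proves (\ref{pulses}) for $S_j$.

It remains to pass to the drain. Let $L_j=T(j,N)-T_j$. Then $\theta_j=S_j+L_j-L_{j-1}$ and $0\le L_j\le\sum_{k\ge2}W(j,k)$. Under rule III, (\ref{Xv}) gives $\Pp(L_j>\varepsilon t)=o(q(t))$ uniformly in $j$, and the claim follows.

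Under rules I and II, induction on $k$ gives $T(j,k)\le T(j-1,N)+\tau_{j1}+\dots+\tau_{jk}$. Together with $S(j,k)\ge\tau_{jk}$, this yields
\begin{equation}\label{row}
\sum_k\tau_{jk}-L_{j-1}\le\theta_j\le\sum_k\tau_{jk}.
\end{equation}
The variables $L_{j-1}$ form a tight family, and each is independent of the corresponding sum. Both bounds therefore have tails equivalent to $N\Psi(t)$, uniformly in $j$.

Thus the tail postulated by \cite{Nov:05} holds under rules I and II. Under rule III, each additional dot contributes one logarithm.

\section{Distribution of the transmitted charge}

Put $A(t)=(ct)^\nu/D_N(t)$, so that $A(t)q(t)\to1/\Gamma(1-\nu)$. Let $\mathcal E(s)$ be the inverse of the stable subordinator with Laplace exponent $\lambda^\nu$. We show that
\begin{equation}\label{ML}
\frac{n(st)}{A(t)}\Rightarrow\mathcal E(s),\qquad
\Ee\, n(t)^r\sim\frac{r!\,A(t)^r}{\Gamma(1+r\nu)}
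\end{equation}
as $t\to\infty$, for $r=1,2,\dots$ The first limit is convergence in law of processes, in the locally uniform topology.

By (\ref{pulses}) and Karamata's theorem, both $\Ee\min(W_j,t)$ and $\Ee\min(S_j,t)$ are equivalent to $tq(t)/(1-\nu)$, uniformly in $j>N$. For any $R>1$,
\begin{align*}
\min(W_j-S_j,t)\le{}&\min(W_j,Rt)-\min(S_j,Rt)\\
&+t\,\mathbf 1\{W_j>Rt\}.
\end{align*}
Take expectations, let $t\to\infty$, and then let $R\to\infty$. This gives $\Ee\min(W_j-S_j,t)=o(tq(t))$ uniformly in $j>N$. The differences are nonnegative and $\min(\cdot,t)$ is subadditive, so for every $u>0$
\[
\frac1t\sum_{j\le uA(t)}(W_j-S_j)\to0\quad\text{in probability}.
\]

Hence $T_{\lfloor uA(t)\rfloor}/t$ has the same limit, as a process in $u$, as the rescaled sums of the independent $W_j$. That limit is the stable subordinator. It is strictly increasing, so the inverse processes converge too~[\cite{Mee:04}]. With (\ref{Jn}) this proves the first limit.

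For the moments, choose $v$ with $\Pp(V_j\le v)\ge1/2$. The events $\{V_{mN}\le v,\ W_{mN}^{(v)}>t\}$, $m\ge1$, involve disjoint sets of diagonals. For large $t$ each has probability at least $q(t)/4$, and each implies $S_{mN}>t$. Consequently
\[
\Pp(J(t)\ge mN)\le(1-q(t)/4)^m .
\]
All powers of $n(t)/A(t)$ are thus uniformly integrable. Their means converge to the Mittag-Leffler moments $\Ee\,\mathcal E(1)^r=r!/\Gamma(1+r\nu)$.

\section{Decay law of the current}

We now prove (\ref{main}). It does not follow from (\ref{ML}) alone, because an asymptotic relation cannot in general be differentiated. We use the strong renewal theorem in the form due to Doney and to Vatutin and Topchii; see \cite{Car:19}, Sec.~1.3.

\emph{Let $F$ be a nonarithmetic law on $[0,\infty)$ whose tail $\bar F$ is regularly varying with index $-\nu\in(-1,0)$. If $F(t,t+1]=O(\bar F(t)/t)$, then for each $h>0$ the renewal measure of $(t,t+h]$ is equivalent to $\kappa h/(t\bar F(t))$.}

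We split the process into independent cycles and check the local condition for their lengths. Let $N\ge2$ until the last step.

\emph{Cycles.} At time $T_1$, electrons have just arrived in dots 1 and 2, and the other dots are empty. The same state recurs at time $T_{K+1}$, where
\[
K=\min\{j\ge1:\ T(j,N)\le T_{j+1}\}.
\]
The subsequent motion uses fresh waiting times. After the delay $T_1$, the process therefore consists of independent, identically distributed cycles. The first has length $\Theta=T_{K+1}-T_1$ and contains $K$ pulses and $NK$ jumps.

The event $E_j=\{\tau_{j+1,1}\ge\sum_{k\ge2}W(j,k)\}$ implies $K\le j$. It has a fixed probability $p\in(0,1)$ and involves only diagonals $j+1,\dots,j+N-1$. Hence $E_N,E_{2N},\dots$ are independent, and $\Ee K<\infty$.

If $K=m$ and $\Theta>t$, one of $W_2,\dots,W_{m+1}$ exceeds $t/m$. That variable shares a diagonal with at most one of the events $E_N,E_{2N},\dots$, so
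\[
\Pp(K=m,\ \Theta>t)\le m\,q(t/m)(1-p)^{m/N-2}.
\]
Potter's bound gives $q(t/m)\lesssim mq(t)$ for $t\ge1$. Thus, for every $r\ge0$,
\begin{equation}\label{Kr}
\Ee[K^r;\,\Theta>t]\lesssim q(t).
\end{equation}

\emph{A long cycle contains a long pause.} In this step and the next, time is counted from $T_1$. Call the expiry of a waiting time an \emph{attempt}. Jumps occur, and new waiting times start, only at attempts. Let $G$ be the length of the longest open subinterval of $[t/2,t]$ without attempts. We claim that for $1\le g\le t/2$,
\begin{equation}\label{pause}
\Ee[K;\,\Theta>t,\ G<3g]\lesssim q(t)(g/t)^3 .
\end{equation}

Condition on the history up to a time $s$. The waiting times in progress, at most $N$ in number, are conditionally independent. Continue each as a renewal process. Each of these processes avoids $(s+3g,s+6g]$ with probability bounded below by a positive constant. If its next epoch is at most $s+2g$, this follows from (\ref{two}) with $g\le b\le3g$. Otherwise its age $a$ at time $s+2g$ is at least $2g$, and it survives for a further time $4g$ with probability $\Psi(a+4g)/\Psi(a)\gtrsim1$.

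Until the next jump, all attempts are epochs of these processes. So with conditional probability at least some $p_1>0$, either the interval $(s,s+6g]$ contains a jump or its second half contains no attempt.

Place $m=\lfloor t/(12g)\rfloor$ consecutive such intervals in $(t/2,t]$. If $m=0$, the claim follows from (\ref{Kr}). Otherwise put $k_0=p_1m/(2N)$. On the event $\{\Theta>t,\ G<3g,\ K\le k_0\}$, at most $p_1m/2$ of the intervals have the property just described. Given the history up to $t/2$, the binomial Chernoff bound shows that this has probability at most $e^{-p_1m/8}$. The left side of (\ref{pause}) is therefore at most
\[
k_0e^{-p_1m/8}\,\Pp(\Theta>t/2)+k_0^{-3}\,\Ee[K^4;\,\Theta>t].
\]
By (\ref{Kr}) this is $O(q(t)m^{-3})$, as claimed.

\emph{The local estimate.} Let $H(I)$ count the jumps of the first cycle in an interval $I$. We show that
\begin{equation}\label{local}
\Ee H(t,t+1]\lesssim q(t)/t .
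\end{equation}
Take $g\in\{1,2,4,\dots\}$ with $g\le t/2$. For a multiple $s$ of $g/2$ in $(t/2,t)$, let $B_{g,s}$ be the event that $G<2g$ and every waiting time in progress at $s$ has total length at least $g$. These $O(t/g)$ events cover $\{g\le G<2g\}$, since a pause of length at least $g$ contains one of the points $s$.

For an integer $\delta\in[0,g]$, add $\delta$ to each waiting time in progress at $s$. This delays all later attempts and jumps by exactly $\delta$ and preserves their order. It takes $B_{g,s}$ into $\{G<3g\}$.

Once the set of waiting times in progress at $s$ is specified, the transformation is a translation of at most $N$ coordinates. It preserves that set, so it is injective. On $B_{g,s}$, each translated coordinate $y$ satisfies $y\ge g\ge\delta$, and $\psi(y+\delta)/\psi(y)\gtrsim1$ by (\ref{tail}). A change of variables gives
\[
\Ee\big[H(t,t+1];B_{g,s}\big]\lesssim
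\Ee\big[H(t+\delta,t+\delta+1];\,G<3g\big].
\]

Now average over $\delta$ and use $H(t,\infty)\le NK\mathbf 1\{\Theta>t\}$. By (\ref{pause}), the left side is $O(g^{-1}q(t)(g/t)^3)$. The event $\{G<1\}$ contributes $O(q(t)t^{-3})$, again by (\ref{pause}). Summing over $s$ and $g$, we obtain
\[
\Ee H(t,t+1]\lesssim\frac{q(t)}{t^3}+\sum_g\frac{g\,q(t)}{t^2}\lesssim\frac{q(t)}t .
\]

\emph{The current.} Let $\chi$ be the mean measure of the arrival times $T(j,N-1)-T_1$, $j\le K$, in the last dot. Its mass is $\Ee K$, and (\ref{local}) gives $\chi(t,t+1]\lesssim q(t)/t$. The last dot is never blocked, and $\tau_{jN}$ is independent of the arrival time and of $\{K\ge j\}$. Including the initial delay, we have
\begin{equation}\label{conv}
i(t)=eZ\int_{[0,t]}w(t-s)\,U_\Theta(ds),\quad w=\chi*\psi*\psi,
\end{equation}
where $U_\Theta$ is the renewal measure of $\Theta$. The function $w$ is continuous and has integral $\Ee K$. Splitting the convolution at $t/2$ shows that $w(t)\lesssim q(t)/t$. For $N=1$, all this holds with $\Theta=\tau$, $K=1$ and $w=\psi$.

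By (\ref{ML}), the Laplace-Stieltjes transform of $\Ee n(t)$ is equivalent to $A(1/\lambda)$ as $\lambda\to0$. By (\ref{conv}) it equals $\widehat w(\lambda)/(1-\Ee e^{-\lambda\Theta})$. Karamata's Tauberian theorem then gives
\[
\Pp(\Theta>t)\sim\Ee K\cdot q(t).
\]

The law of $\Theta$ has no atoms, since $\Theta$ is one of countably many finite sums of waiting times. A cycle ends with a jump, so (\ref{local}) is the local condition required above; for $N=1$ that condition follows from (\ref{tail}). Hence $U_\Theta(t,t+h]\sim h\,u(t)$, where
\[
u(t)=\frac{\kappa}{t\,q(t)\,\Ee K}.
\]

Split (\ref{conv}) into three ranges. By Riemann sums, $t-s\le R$ contributes $(1+o(1))u(t)\int_0^Rw$ to the integral. The range $R<t-s\le t/2$ contributes $O\big(u(t)\sum_{m\ge R-1}q(m)/m\big)$. The remaining range contributes $O(U_\Theta[0,t]\,q(t)/t)=O(1/t)=o(u(t))$. Letting $R\to\infty$, we arrive at
\[
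i(t)\sim\frac{eZ\kappa}{t\,q(t)}\sim\frac{eZc^\nu}{\Gamma(\nu)}\,\frac{t^{\nu-1}}{D_N(t)} .
\]
Thus (\ref{main}) holds pointwise in time, for all three rules.

\section{Charge transport in long channels}

We now let $N$ grow with $t$. All constants in this section are independent of $N$.

Under rules I and II, the time $T(m,N)$ lies between the maximum and the sum of the $mN$ variables $\tau_{jk}$ with $j\le m$; see (\ref{row}). Summing $\Pp(T(m,N)\le t)$ over $m$ gives, for all $N$ and $t$,
\[
\frac{U(t)-1}{N}-1\le\Ee n(t)\le\frac1{N\Psi(t)} .
\]
So $\Ee n(t)\asymp t^\nu/N$ as long as $N=o(t^\nu)$.

Rule III behaves differently already at lengths of order $\ln t$. Define
\begin{gather*}
\Lambda(s)=\ln\frac{\Gamma(\nu-s)}{\Gamma(\nu)\Gamma(1-s)},\qquad
\gamma=\Gamma'(1)-\frac{\Gamma'(\nu)}{\Gamma(\nu)},\\
\varphi(x)=\sup_{0\le s<\nu}\,[\,s-x\Lambda(s)\,],\qquad\varphi(\infty)=0 .
\end{gather*}
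We prove that if $N/\ln t\to x\in[0,\infty]$, then
\begin{equation}\label{long}
\frac{\ln(1+n(t))}{\ln t}\to\varphi(x)\quad\text{in probability},
\end{equation}
and that the same limit holds with $\Ee n(t)$ in place of $n(t)$.

By the Dynkin-Lamperti theorem [\cite{BGT:87}, Sec.~8.6], $b/f(b)$ converges in law, as $b\to\infty$, to a beta variable with parameters $\nu$ and $1-\nu$. Write this variable as $e^{-\xi}$. Then $\ln\Ee e^{s\xi}=\Lambda(s)$ for $s<\nu$, and $\Ee\xi=\Lambda'(0)=\gamma$. It follows that $\varphi$ is continuous and nonincreasing, that $\varphi(0)=\nu$, and that $\varphi(x)=0$ exactly when $x\ge1/\gamma$.

\emph{Lower bound on the charge.} For $0<s<\nu$, estimate (\ref{two}) makes $(f(b)/b)^s$, $b\ge1$, uniformly integrable. Hence for any $\eta>0$ there is a constant $C$ with $\Ee f(b)^s\le e^{\Lambda(s)+\eta}b^s+C$ for all $b\ge0$. Iteration gives
\begin{equation}\label{mom}
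\Ee X_m^s\lesssim e^{m(\Lambda(s)+\eta)},\qquad m\ge1 .
\end{equation}
Since $T_m^s\le W_1^s+\dots+W_m^s$, we get
\[
\Pp(T_m>t)\lesssim m\,t^{-s}e^{N(\Lambda(s)+\eta)} .
\]
Take $m=\lceil t^\beta\rceil$ with $0<\beta<\varphi(x)$. For suitable $s$ and $\eta$, the right side tends to zero. With (\ref{Jn}) this proves the lower bound in (\ref{long}), and so also the lower bound for the mean. If $\varphi(x)=0$, there is nothing to prove.

For $x=0$, the upper bound follows from $S_j\ge\tau_{j1}$, which gives $\Ee n(t)\le U(t)$. For $x>0$, estimate (\ref{sand}) is too weak, because $V_j$ can be exponentially large in $N$. We argue instead that the channel is often cleared, and that a long jam can then form with sufficient probability.

Fix $0<x'<\min(x,1/\gamma)$ and $\varepsilon>0$. Put $a=1/x'>\gamma$ and
\[
I=\sup_{s<\nu}[as-\Lambda(s)]=\varphi(x')/x'.
\]
By Cram\'er's theorem, $r^{-1}\ln\Pp(\xi_1+\dots+\xi_r>ra)\to-I$ for independent copies $\xi_i$ of $\xi$. Fix $r$ such that
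\begin{equation}\label{cramer}
\Pp(\xi_1+\dots+\xi_r>ra)\ge2e^{-r(I+\varepsilon)} .
\end{equation}
Let $M$ be the least integer with $M\ge x'\ln t$ and $M\equiv1\pmod r$. For large $t$ we have $M\le N$.

Put $\ell_j=T(j-1,M)-T_{j-1}$, and call electron $j$ \emph{free} if $S_j>\ell_j$. When a free electron leaves dot 1, all its predecessors have left the first $M$ dots.

\emph{A jam behind a free electron.} Condition on the functions of the electrons before $j$ and on $f_{j1}$, and suppose that $j$ is free. We claim that, for large $t$, the event $S_{j+M-1}>t$ has conditional probability at least
\begin{equation}\label{jam}
p_*=\tfrac12e^{-M(I+3\varepsilon)} .
\end{equation}

Relabel the free electron as number 1. It is not blocked in dots $2,\dots,M-1$. We follow the sojourn times $S(i,M+1-i)$, $1\le i\le M$, on diagonal $M$.

First we bound the vacancy times. For $i=M$ the vacancy time is zero. For $2\le i<M$,
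\begin{align*}
\Delta(i,M+1-i)&\le T(i,M-i)-T(1,1)\\
&=\sum_{l=2}^iS(l,1)+\sum_{k=2}^{M-i}S(i,k).
\end{align*}
Trace each term back to electron 1 by (\ref{hole}). It is bounded by a composition with the law of $X_l$, for some $l\le i$, taken on one of the diagonals $2,\dots,M-1$.

Since $a>\Lambda'(0)$, we can choose $s\in(0,\nu)$ and $\eta>0$ with $\Lambda(s)+\eta\le as$. Apply (\ref{mom}) and Markov's inequality to the sums of these compositions. We obtain an event of probability $1-O(M^2e^{-s\varepsilon M})$, independent of diagonal $M$, on which
\[
\Delta(i,M+1-i)\le e^{ai+\varepsilon M},\qquad 2\le i\le M .
\]
On this event $S(i,M+1-i)\ge y_i$, where $y_1=\tau_{1M}$ and
\[
y_i=f_{i,M+1-i}\big([y_{i-1}-e^{ai+\varepsilon M}]_+\big).
\]
The $y_i$ depend only on diagonal $M$.

Put $h_i=e^{ai+2\varepsilon M}$. For large $M$, $\Pp(y_1\ge h_1)\ge e^{-2\varepsilon M}$. If the recursion is started from $y_i=h_i$, the amounts subtracted in the next $r$ steps are at most $e^{ar-\varepsilon M}h_i=o(h_i)$. By the Dynkin-Lamperti theorem, $\ln(y_{i+r}/h_i)$ then converges in law to $\xi_1+\dots+\xi_r$, uniformly in $i$. Monotonicity and (\ref{cramer}) give, for large $M$,
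\[
\Pp(y_{i+r}\ge h_{i+r}\mid y_i)\ge e^{-r(I+\varepsilon)}
\quad\text{on }\{y_i\ge h_i\}.
\]
Multiply these bounds over the $(M-1)/r$ blocks. Since $h_M>t$, the claim (\ref{jam}) follows.

\emph{Free electrons occur often.} Put $S_j^*=\max(S_j,1)$ and $R=M(\lceil\log_2t\rceil+2)$. Among any $R$ consecutive electrons there is one with
\begin{equation}\label{record}
S_j^*>\min(t,\ell_j)/(2M).
\end{equation}
This is clear if some $S_j$ exceeds $t$. Otherwise all the $S_j^*$ lie in $[1,t]$. Start at the first index, and whenever one of the next $M-1$ values is more than twice the current one, move to it. After at most $\log_2t$ moves we stop at some index $j$. By (\ref{order}),
\[
\ell_j\le S_j+\dots+S_{j+M-2}<2MS_j^*,
\]
which proves (\ref{record}).

Let $\mathcal F_j$ be generated by the functions of electrons $1,\dots,j$. Given $\mathcal F_{j-1}$, the level $y=\min(t,\ell_j)$ is known, and $S_j=f_{j1}(b)$ with a known $b$. We have
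\[
\Pp(S_j>y\mid\mathcal F_{j-1})\gtrsim
M^{-\nu}\,\Pp\big(S_j^*>y/(2M)\mid\mathcal F_{j-1}\big).
\]
For $y\ge2M$ this follows from (\ref{two}). For $y<2M$ the left side is at least $\Psi(2M)$. Summing and using (\ref{record}), we get for every $m$
\[
\sum_{j=m+1}^{m+R}\Pp(S_j>t\text{ or $j$ is free}\mid\mathcal F_m)\gtrsim M^{-\nu}.
\]

\emph{Upper bound on the charge.} One term of the last sum is at least a constant times $1/(RM)$. Combining this with (\ref{jam}), we find
\[
\Pp\Big(\max_{m<j\le m+R+M}S_j>t\ \Big|\ \mathcal F_m\Big)\gtrsim\frac{p_*}{RM}.
\]
The count $J(t)$ is smaller than the first index $j$ with $S_j>t$. Comparison with a geometric variable gives
\[
\Ee n(t)\lesssim\frac{(R+M)RM}{p_*}\lesssim(\ln t)^5\,t^{\varphi(x')+3\varepsilon x'} .
\]
Let $\varepsilon\to0$ and $x'\uparrow\min(x,1/\gamma)$. This proves the upper bound for the mean, and Markov's inequality completes the proof of (\ref{long}).

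Thus, on the logarithmic scale, a long channel with retrapping transmits only $t^{o(1)}$ electrons until the time $e^{\gamma N}$. For $\nu=1/2$ this time is $4^N$. Afterwards the limiting curve of $\ln n$ against $\ln t$ has the slope $s$ determined by $N\Lambda'(s)=\ln t$, which rises from $0$ to $\nu$.

\section{Conclusion}

In the model simulated by \cite{Sib:10}, the relation $\alpha=1-\nu$ holds rigorously and pointwise in time. The amplitude is that of a single dot divided by the number of dots. The charge has Mittag-Leffler fluctuations, although the pulses need not form a renewal process.

The pure power law does depend on the fate of a blocked electron. With retrapping, the electrons in a jam age while they wait, and their delays multiply. This gives the factor $(\ln t)^{-(N-1)}$ at fixed length, and the exponent $\varphi(x)$ at lengths $N\sim x\ln t$. Within the model, the dependence of the transient on the electrode spacing therefore distinguishes retrapping from the other two rules.

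The results concern independent rows, one-sided hopping and waiting times drawn afresh at each trapping. Long-range Coulomb interaction and hopping between rows are not included. For long channels with retrapping we have determined the exponent of the charge, but not its prefactor or the pointwise current.

\end{document}
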